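\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem,hyperref}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\Com}{\mathsf{Comm}}
\newcommand{\Ass}{\mathsf{Ass}}
\newcommand{\Lie}{\mathsf{Lie}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\ii}{\mathsf{i}}
\newcommand{\oo}{\mathsf{o}}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
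\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\title{Coloring rules, toric rings and the Koszul property of dioperads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Khoroshkin attached a dioperad $\Theta_{\fc}(\cP)$ to a cyclic operad $\cP$ and a rule $\fc$ for coloring legs as inputs and outputs. For the rule $\bZ_{>0}\times\bZ_{>0}$ he proved that it is Koszul whenever $\cP$ has a quadratic Gr\"obner basis with caterpillar normal forms. We study all rules $\fc\subset\bZ_{>0}\times\bZ_{>0}$.

(1) For a class of operads that contains all non-nilpotent binary operads having a quadratic Gr\"obner basis with right comb normal forms, $\Theta_\fc(\cP)$ is Koszul if and only if the toric ring of $\fc$ is Koszul. In that case it is also Koszul as a properad, that is, in every genus. (2) For an arbitrary rule we express the bar homology through the minimal model of the toric ring. (3) We show that exactly three nontrivial rules give a Koszul dioperad for all operads with caterpillar normal forms.
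\end{abstract}

\small
\tableofcontents
\normalsize

\setcounter{section}{-1}
\section{Introduction}

\subsection{Motivation}
Operations with several inputs and outputs form a \emph{dioperad}~\cite{Gan} if they are composed along trees, and a \emph{properad}~\cite{Va} if graphs of any genus are allowed. In~\cite{Kh2} Khoroshkin reduced the Koszul property of a dioperad to that of a $2$-colored operad. The general Koszulness theorem that he derives from this reduction concerns the following construction. A \emph{coloring rule} is a set $\fc$ of arities $(m,n)$ closed under composition. For a cyclic operad $\cP$ one puts $\Theta_\fc(\cP)(m,n)=\cP(m+n)$ if $(m,n)\in\fc$, and $0$ otherwise.

The theorem of~\cite[\S3.2]{Kh2} states that $\Theta_\fc(\cP)$ is Koszul if $\cP$ has a quadratic Gr\"obner basis whose normal forms are \emph{caterpillars}, that is, rooted trees in which no vertex has two incoming internal edges. It is proved for $\fc=\bZ_{>0}\times\bZ_{>0}$. A remark there suggests that it extends to other standard rules, such as $\{(kn+1,ln+1)\}$.

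Call a rule \emph{positive} if $(1,1)\in\fc\subset\bZ_{>0}\times\bZ_{>0}$. There are many such rules: the shift
\[
S_\fc:=\{(m-1,n-1)\colon (m,n)\in\fc\}
\]
identifies them with arbitrary submonoids of $\bN^2$, where $\bN=\bZ_{\geq0}$. The goal of this paper is to determine how the homology of $\Theta_\fc(\cP)$ depends on $\fc$.

Apart from~\cite{Kh2}, the closest earlier results are the following. Dotsenko and Khoroshkin proved that the operad $\cO_A$ built from a graded commutative algebra $A$ is Koszul if $A$ is, and bounded its homology from above in general~\cite[Theorems 5.2, 5.3]{DK2}. For properads, the case $\cP=\Com$, $\fc=\bZ_{>0}\times\bZ_{>0}$ is the Koszul property of Lie bialgebras~\cite{MV,Va}. In~\cite{Kh1} Khoroshkin gave a sufficient condition for a properad to be Koszul in terms of twisted associative algebras. He applied it to quadratic Poisson structures, which correspond, up to a sign twist, to $\Com$ and the diagonal rule.

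\subsection{Main Results}
We work over a field $\Bbbk$ of characteristic zero. The \emph{spine algebra} of a cyclic operad is the direct sum of the components of the underlying operad, with composition at the last input as the product. It is an ordinary graded associative algebra. It is Koszul if $\cP$ has binary generators and a quadratic Gr\"obner basis whose normal forms are right combs (Lemma~\ref{lem::combs}). For a dioperad $\cD$, let $\cD^\circ$ be the properad with the same operations in which all compositions of positive genus vanish.

\begin{mainthm}[see Theorem~\ref{thm::toric}]\label{thm::A}
Let $\cP$ be a cyclic operad with Koszul spine algebra and with $\cP(n)\neq0$ for all $n\geq3$. For every positive coloring rule $\fc$ the following are equivalent:
\begin{enumerate}[label=(\arabic*),itemsep=0pt,topsep=0pt]
\item the toric ring $\Bbbk[S_\fc]$ is Koszul;
\item the dioperad $\Theta_\fc(\cP)$ is Koszul;
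\item the properad $\Theta_\fc(\cP)^\circ$ is Koszul.
\end{enumerate}
\end{mainthm}

The monoid $S_\fc$ need not be finitely generated, and no Gr\"obner basis is required of $\cP$ or of $\Bbbk[S_\fc]$. All the positive rules listed in~\cite{Kh2} correspond to polynomial rings in one or two variables.

Theorem~\ref{thm::A} follows from a computation that also covers the non-Koszul case. Any bigraded commutative algebra $A$ defines a dioperad
\[
\Theta_A(\cP)(m,n):=\cP(m+n)\otimes A_{m-1,n-1},
\]
and $\Theta_\fc=\Theta_A$ for $A=\Bbbk[S_\fc]$.

\begin{mainthm}[see Theorem~\ref{thm::homology}]\label{thm::B}
Let $\cP$ have Koszul spine algebra, and let $(\Sym W,\partial)$ be the minimal model of $A$. The properad $\Theta_{\Sym W}(\cP)^\circ$, taken with zero differential, is Koszul. In every arity and genus its Koszul dual is isomorphic to the bar homology of $\Theta_A(\cP)^\circ$.
\end{mainthm}

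Thus the generators of the minimal model of $\Theta_A(\cP)$ depend on $W$ but not on $\partial$. Already for $\cP=\Com$ and $A$ concentrated in bidegrees $(a,0)$, this replaces the upper bound of~\cite{DK2} by an exact answer and gives the converse of~\cite[Theorem 5.3]{DK2}.

Theorem~\ref{thm::A} covers all positive rules, but not all operads with caterpillar normal forms. Our last result shows that one cannot have both, and finds the exact range of the theorem of~\cite{Kh2} among positive rules.

\begin{mainthm}[see Theorem~\ref{thm::range}]\label{thm::C}
Let $\fc\neq\{(1,1)\}$ be a positive rule. The dioperad $\Theta_\fc(\cP)$ is Koszul for every cyclic operad $\cP$ that has a quadratic Gr\"obner basis with caterpillar normal forms if and only if $\fc$ is $\bZ_{>0}\times\bZ_{>0}$, $\bZ_{>0}\times\{1\}$ or $\{1\}\times\bZ_{>0}$.
\end{mainthm}

The counterexamples behind Theorem~\ref{thm::C} have non-binary generators, but binary ones exist too. For $\fc=\{(3n+1,3n+1)\}$ the dioperad $\Theta_\fc(\Ass)$ is not even quadratic, so the extension suggested in~\cite{Kh2} fails. Positivity of $\fc$ cannot be dropped from Theorem~\ref{thm::A} either. We do not classify the non-positive rules, nor the rules for which $\Theta_\fc(\Ass)$ or $\Theta_\fc(\Lie)$ is Koszul.

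\subsection{Structure of the paper}
Section~\ref{sec::recollection} fixes conventions and introduces the spine algebra. Section~\ref{sec::graphs} contains the main technical step, a vanishing theorem for complexes of graphs with labeled vertices. In Section~\ref{sec::main} we deduce the three theorems above. Section~\ref{sec::examples} contains examples and counterexamples.

\section{Dioperads and properads -- recollection}\label{sec::recollection}

\subsection{Bar complexes}
The component $\cD(m,n)$ of a dioperad consists of operations with $m$ inputs and $n$ outputs. We assume that $\cD(1,1)$ is spanned by the identity, and write $\overline{\cD}$ for the sum of the other components.

All graphs are directed and have no directed cycles. Multiple edges are allowed, and every leg is attached to a vertex. The \emph{flags} of a vertex are its half-edges, legs included. The word \emph{reachable} always refers to directed paths. An edge is \emph{admissible} if it is the only directed path between its endpoints.

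The bar complex $\cB(\cD)$ of the properad $\cD^\circ$ is spanned by connected graphs with vertices decorated by the suspension of $\overline{\cD}$. Its differential $d$ is the signed sum of the contractions of admissible edges. Since $d$ preserves the genus, we have $\cB(\cD)=\bigoplus_{g\geq0}\cB^g(\cD)$. The summand $\cB^0(\cD)$ is the bar complex of the dioperad $\cD$.

\begin{definition}
A \emph{weight grading} on $\cD$ is a grading of its components by subrepresentations that is additive under composition and positive on $\overline\cD$. The dioperad $\cD$ (respectively, the properad $\cD^\circ$) is \emph{Koszul} if, for some weight grading, $H_i(\cB^0(\cD))$ (respectively, $H_i(\cB(\cD))$) is concentrated in weight $i$ for all $i$.
\end{definition}

This is equivalent to the usual definition, with the operations of weight one as generators~\cite{Gan,Va}. The conditions for $i\leq 2$ say that $\cD$ is quadratic. The weight grading is not prescribed, so our negative results exclude every quadratic presentation.

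A \emph{bigraded algebra} will mean a commutative algebra $A=\bigoplus_{s\in\bN^2}A_s$ with $A_0=\Bbbk$ and finite-dimensional components. It is \emph{Koszul} if it has a weight grading, compatible with the bigrading, such that $\Tor_i^A(\Bbbk,\Bbbk)$ has weight $i$ for all $i$. If $\Bbbk[S]$ is Koszul, then $S$ is \emph{homogeneous}: there is an additive function on $S$ equal to $1$ on all indecomposable elements. For $s=(a,b)$ we write $|s|=a+b$.

\subsection{Cyclic operads and their spine algebras}
For a cyclic operad $\cP$, let $\cP(X)$ be the space of operations whose legs are labeled by a finite set $X$; in particular, $\cP(n)$ has $n$ legs. We assume that these spaces are finite-dimensional, that $\cP(0)=\cP(1)=0$, and that $\cP(2)$ is spanned by the identity.

\begin{definition}
For a bigraded algebra $A$, put $\Theta_A(\cP)(m,n)=\cP(m+n)\otimes A_{m-1,n-1}$ for $m,n\geq1$. The symmetric groups act on the first factor. Composition is the composition of $\cP$ tensored with the product of $A$.
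\end{definition}

This is a dioperad because $A$ is commutative. The same formula applies to dg algebras.

\begin{definition}
The \emph{spine algebra} of $\cP$ is $R=\bigoplus_{r\geq0}R_r$, where $R_r=\cP(\{-,1,\dots,r,+\})$. The product $R_r\otimes R_{r'}\to R_{r+r'}$ joins the leg $+$ of the first factor to the leg $-$ of the second and adds $r$ to the numerical labels of the second. We call $R$ \emph{Koszul} if it is Koszul with respect to the grading by $r$.
\end{definition}

\begin{lemma}\label{lem::combs}
If $\cP$ is generated by binary operations and has a quadratic Gr\"obner basis whose normal forms are right combs, then $R$ is Koszul.
\end{lemma}
\begin{proof}
Regard $-$ as the root and $+$ as the last input. The leaves of a shuffle right comb increase from left to right. Hence right combs are the same as words in the generators, and the product of $R$ is concatenation. The admissible order on tree monomials restricts to a multiplicative order on words. Every non-normal word of length two is a combination of smaller normal words, and the words without non-normal subwords of length two form a basis of $R$. So $R$ has a quadratic Gr\"obner basis and is Koszul~\cite[Ch.~4]{PP}.
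\end{proof}

\begin{example}\label{ex::OB}
A connected graded commutative algebra $B$ defines a cyclic operad $\cO_B(n)=B_{n-2}$ with trivial symmetric group actions (cf.~\cite[\S5.2]{DK2}). Its spine algebra is $B$, and $\Com=\cO_{\Bbbk[t]}$.

The spine algebra of a Hadamard product is the Segre product of the spine algebras, so it is Koszul if both factors are~\cite[Ch.~3]{PP}. For instance, the anticyclic operad $\mathsf{Perm}$~\cite{Ch} has the Koszul spine algebra $\Bbbk\langle p,q\rangle/(pq-p^2)$. Thus the cyclic operad $\mathsf{Perm}\otimes\mathsf{Perm}$ is an example with nontrivial symmetric group actions.
\end{example}

\section{Graphs with labeled vertices}\label{sec::graphs}

Throughout this section the spine algebra $R$ of $\cP$ is assumed to be Koszul.

\subsection{Atoms and their graph complexes}

\begin{definition}
A \emph{set of atoms} is a finite set $G$ in which each element $v$ carries a pair $(a_v,b_v)\in\bN^2$ and a finite set $H_v$ of \emph{hidden legs}, with $a_v+b_v+|H_v|>0$. For $U\subset G$ we put
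\[
a_U=\sum_{v\in U}a_v,\qquad b_U=\sum_{v\in U}b_v,\qquad H_U=\bigsqcup_{v\in U}H_v.
\]
A \emph{$G$-graph} is a graph, not necessarily connected, whose vertices are the blocks of a partition of $G$, such that the vertex $V$ has $a_V+1$ incoming and $b_V+1$ outgoing flags.
\end{definition}

Let $C(G;I,O)$ be spanned by $G$-graphs with inputs $I$ and outputs $O$, in which each vertex $V$ is decorated by the suspension of $\cP(\mathrm{flags}(V)\sqcup H_V)$. Decorated graphs are taken up to isomorphism. The degree is the number of vertices. As in the bar complex, the differential contracts admissible edges, taking the union of the two blocks and composing the decorations. For $G=I=O=\emptyset$ the complex is $\Bbbk$.

The induction will use two kinds of subcomplexes. Let $X,Y\subset I$, and let $M\subset G$ be a set of \emph{marked} atoms. Denote by $C(G;I,O\,|\,X,Y,M)$ the span of the graphs such that
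\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item every vertex is reachable from an input in $X$;
\item if an input in $Y$ is the only incoming flag of a vertex, then this vertex contains a marked atom.
\end{enumerate}
For $\ii\in I$ and $\oo\in O$, denote by $Z(G;I,O\,|\,\ii,\oo,M)$ the span of those graphs in $C(G;I,O\,|\,\{\ii\},\{\ii\},M)$ in which, moreover,
\begin{enumerate}[label=(\roman*),itemsep=0pt,start=3]
\item $\oo$ is reachable from every vertex.
\end{enumerate}
Contractions preserve all three conditions. We call one of these complexes \emph{pure} if its homology is concentrated in the top degree $|G|$.

\begin{proposition}\label{prp::pure}
All complexes $C(G;I,O\,|\,X,Y,M)$ and $Z(G;I,O\,|\,\ii,\oo,M)$ are pure. In particular, $C(G;I,O)=C(G;I,O\,|\,I,\emptyset,\emptyset)$ is pure.
\end{proposition}

The proof occupies the rest of this section. Filtrations by directed paths go back to Kontsevich (see~\cite{MV}), and the first and third steps in \S\ref{sec::general} are in the spirit of~\cite{Kh1}. The second step, which hides a leg inside an atom, is what allows arbitrary pairs $(a_v,b_v)$.

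\subsection{The case of paths}

\begin{lemma}\label{lem::path}
If $a_v=b_v=0$ for all $v\in G$, then $Z(G;\{\ii\},\{\oo\}\,|\,\ii,\oo,M)$ is pure.
\end{lemma}
\begin{proof}
All the sets $H_v$ are nonempty. The graphs are paths, that is, ordered partitions $(V_1,\dots,V_p)$ of $G$ with $V_1\cap M\neq\emptyset$. Order $G$ so that the marked atoms come first. To an ordered partition assign the word $v_1\cdots v_k$, $k=|G|$, obtained by writing each block in increasing order. The condition on $V_1$ becomes $v_1\in M$. A contraction either preserves the word or lowers its number of inversions. So, after filtering by this number, it suffices to treat a fixed word.

Number the hidden legs from $1$ to $N$, listing $H_{v_1},\dots,H_{v_k}$ in turn. Put
\[
J_1=\{|H_{v_1}|+\dots+|H_{v_j}|\colon 1\leq j<k\},
\]
and let $J_0\subset J_1$ correspond to the descents $v_j>v_{j+1}$. The ordered partitions with the given word correspond to the sets of cuts $J$ with $J_0\subset J\subset J_1$.

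Write $R=T(E)/(Q)$ with $E=R_1$ and $Q\subset E^{\otimes 2}$, and put $Q_i=E^{\otimes (i-1)}\otimes Q\otimes E^{\otimes (N-i-1)}$. The space of decorations for $J$ is a tensor product of components of $R$, namely
\[
E^{\otimes N}\Big/\sum_{i\notin J}Q_i .
\]
The differential is the alternating sum of the projections that remove one element of $J\setminus J_0$.

By Backelin's criterion, the Koszul property of $R$ implies that the $Q_i$ generate a distributive lattice~\cite[Ch.~2, Theorem 4.1]{PP}. Equivalently, $E^{\otimes N}$ has a basis such that each $Q_i$ is spanned by a part of it~\cite[Ch.~1, Proposition 7.1]{PP}. A basis vector $e$ survives in the quotient exactly when $J$ contains $J_e=\{i\colon e\in Q_i\}$. Our complex is therefore the direct sum, over all $e$, of the complexes of the Boolean intervals $\{J\colon J_0\cup J_e\subset J\subset J_1\}$. Such a complex is acyclic unless the interval is $\{J_1\}$, and $J_1$ has degree $k$.
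\end{proof}

\subsection{The general case}\label{sec::general}
We shall use the following observation twice. Suppose that the vertices of a graph are divided into numbered parts, and that every edge between different parts goes from a smaller number to a larger one. A directed path that leaves a part never returns to it. Hence an edge inside a part is admissible in that part if and only if it is admissible in the whole graph. Cutting and numbering the edges between the parts turns the graph into a tuple of graphs, defined up to renumbering. In characteristic zero, tensor products and coinvariants under such renumberings preserve purity.

\begin{proof}[Proof of Proposition~\ref{prp::pure}]
We use induction on $k=|G|$. Let $k\geq1$, and assume the statement for fewer atoms.

\medskip
\textbf{First}, consider $Z=Z(G;\{\ii\},\{\oo\}\,|\,\ii,\oo,M)$. Conditions (i) and (iii) hold automatically, since every vertex has an incoming and an outgoing flag. By Lemma~\ref{lem::path} we may assume that some $(a_v,b_v)$ is nonzero.

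For a graph $\Gamma$, let $T$ consist of those vertices which have a single incoming flag and all of whose ancestors do as well. It is a rooted tree that starts at the vertex of $\ii$, and no edge enters it from outside. Moreover $T\neq\Gamma$, because a rooted tree with one output is a path, and then all $(a_v,b_v)$ would vanish. By (iii), the leg $\oo$ is attached to $\Gamma\setminus T$.

An edge that leaves $T$ is never the only incoming flag of its endpoint, since otherwise the endpoint would lie in $T$. Conversely, attach to the outputs of a rooted tree a graph in which no input is the only incoming flag of a vertex. Every vertex of the attached graph has an ancestor, possibly itself, whose incoming flags are all inputs of that graph, so that there are at least two of them. Hence $T$ is the given tree.

Let $G'$ be the set of atoms in $T$. Contracting an edge inside $T$ or inside $\Gamma\setminus T$ preserves $G'$. Contracting an edge that leaves $T$ makes $G'$ strictly smaller. For the filtration by $|G'|$, the associated graded complex is therefore the direct sum of the complexes
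\[
\Bigl(C\bigl(G';\{\ii\},[j]\,\big|\,\{\ii\},\{\ii\},M\cap G'\bigr)\otimes
C\bigl(G\setminus G';[j],\{\oo\}\,\big|\,[j],[j],\emptyset\bigr)\Bigr)_{\bS_j},
\]
where $\emptyset\neq G'\subsetneq G$, $a_{G'}=0$, and $[j]=\{1,\dots,j\}$ with $j=b_{G'}+1$. Both factors are pure by induction, so $Z$ is pure.

\medskip
\textbf{Second}, consider an arbitrary $Z=Z(G;I,O\,|\,\ii,\oo,M)$. We use a further induction on $|I|+|O|$, whose base is the first step.

Suppose that there is an input $\ell\neq\ii$. By (i), the vertex $V$ that carries $\ell$ has another incoming flag. Thus $a_V\geq1$, and $V$ meets the set $G_+=\{v\colon a_v\geq1\}$. For $\emptyset\neq U\subset G_+$, let $Z_U\subset Z$ be the subcomplex spanned by the graphs with $U\subset V$. The alternating sums of inclusions give a finite sequence of complexes
\begin{equation}\label{eq::Cech}
\cdots\longrightarrow\bigoplus_{|U|=2}Z_U\longrightarrow\bigoplus_{|U|=1}Z_U\longrightarrow Z\longrightarrow0 .
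\end{equation}
It is exact. Indeed, for a fixed graph it is the space of decorations tensored with the augmented chain complex of the simplex on the nonempty set $V\cap G_+$.

Replace the atoms of $U$ by a single atom $u$ with
\[
a_u=a_U-1,\qquad b_u=b_U,\qquad H_u=H_U\sqcup\{\ell\},
\]
and call the resulting set of atoms $G_U$. Declaring $\ell$ to be a hidden leg gives an isomorphism
\[
Z_U\simeq Z\bigl(G_U;I\setminus\{\ell\},O\,\big|\,\ii,\oo,(M\setminus U)\cup\{u\}\bigr).
\]
Only condition (ii) needs a comment. If the vertex of $\ii$ contains $U$, then (ii) holds on the left because this vertex also carries $\ell$, and on the right because $u$ is marked. Otherwise this vertex is disjoint from $U$, and the two conditions coincide.

The complex on the right has at most $k$ atoms and fewer legs, so it is pure. Thus the homology of $Z_U$ lies in degree $k-(|U|-1)$. Since $Z_U$ occupies position $|U|-1$ in the resolution~\eqref{eq::Cech}, the homology of $Z$ lies in degree $k$.

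An output $\ell\neq\oo$ is treated in the same way, using (iii) and the numbers $b_v$. In that case $u$ is marked exactly when $U$ meets $M$.

\medskip
\textbf{Third}, consider $C(G;I,O\,|\,X,Y,M)$. It is zero if $X=\emptyset$. Otherwise fix $\ii\in X$ and a total order on $O$. For a graph $\Gamma$, let $\oo$ be the least output reachable from $\ii$. Divide the vertices into three parts:
\begin{itemize}[itemsep=0pt]
\item $\Gamma_1$ consists of the vertices not reachable from $\ii$;
\item $\Gamma_2$ consists of the vertices on directed paths from $\ii$ to $\oo$;
\item $\Gamma_3$ consists of the remaining vertices.
\end{itemize}
Edges between different parts go from a smaller index to a larger one. Let $G_j$ be the set of atoms in $\Gamma_j$; note that $G_2\neq\emptyset$. Contracting an edge that leaves $\Gamma_1$ decreases $|G_1|$. Contracting an edge from $\Gamma_2$ to $\Gamma_3$ preserves $G_1$ and $\oo$ and decreases $|G_3|$. Contracting an edge inside a part preserves all $G_j$.

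Filter by the pair $(|G_1|,|G_3|)$, ordered lexicographically. The associated graded complex splits according to the sets $G_j$, the distribution of the legs among the parts, and the numbers of edges between the parts. Here $\ii$ lies on $\Gamma_2$, and so does $\oo$, which is the least output on $\Gamma_2\cup\Gamma_3$. Once these data are fixed, the three parts are subject only to the following independent conditions:
\begin{itemize}[itemsep=0pt]
\item $\Gamma_1$ satisfies (i) and (ii) for the restrictions of $X$, $Y$ and $M$;
\item $\Gamma_2$ belongs to the complex $Z$ for the legs $\ii$ and $\oo$, where the marked set is $M\cap G_2$ if $\ii\in Y$ and is $G_2$ otherwise;
\item every vertex of $\Gamma_3$ is reachable from one of the edges coming from $\Gamma_2$.
\end{itemize}
Condition (ii) imposes nothing else, because every vertex of $\Gamma_2\cup\Gamma_3$ other than the vertex of $\ii$ has an incoming edge in $\Gamma$.

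Each summand is thus a space of coinvariants of a tensor product of three complexes. Two of them are of type $C$ and have fewer than $k$ atoms. The third is of type $Z$ and has at most $k$ atoms. All three are pure, which completes the induction.
\end{proof}

\section{From commutative algebras to dioperads}\label{sec::main}

\subsection{Minimal models and bar homology}
A bigraded algebra $A$ has a \emph{minimal model}. This is a quasi-isomorphism of bigraded commutative dg algebras $(\Sym W,\partial)\to A$ with $\partial W\subset\Sym^{\geq2}W$. The space $W=\bigoplus_{h\geq0}W_h$ is graded by homological degree, is finite-dimensional in each bidegree, and vanishes in bidegree $(0,0)$. If $A$ has a weight grading, the model can be chosen weight graded. Writing $\Sigma$ for the suspension, one has an isomorphism of graded vector spaces
\begin{equation}\label{eq::Tor}
\Tor^A(\Bbbk,\Bbbk)\simeq\Sym(\Sigma W).
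\end{equation}
See~\cite[\S\S7.1--7.2]{Av}; finite generation of $A$ is irrelevant, as each bidegree involves only finitely many generators. By~\eqref{eq::Tor}, a weight graded algebra $A$ is Koszul if and only if $W_h$ has weight $h+1$ for all $h$.

Consider $\cB(\Theta_{\Sym W}(\cP))$ with the bar differential $d$ alone. The \emph{length} of a decorated graph is its total number of factors from $W$. Its \emph{excess} is the length minus the number of vertices. The excess is nonnegative, and it is zero exactly when every vertex is decorated by $\cP\otimes W$. Let $\cK^g(W)$ be the space of $d$-cycles of excess zero and genus $g$. It is graded so that a vertex decorated by $\cP\otimes W_h$ has degree $h+1$.

\begin{theorem}\label{thm::homology}
Let $\cP$ have Koszul spine algebra.
\begin{enumerate}[label=(\alph*),itemsep=0pt,topsep=0pt]
\item The $d$-homology of $\cB^g(\Theta_{\Sym W}(\cP))$ is $\cK^g(W)$. In other words, $\Theta_{\Sym W}(\cP)^\circ$ is Koszul for the grading by length, with Koszul dual $\bigoplus_g\cK^g(W)$.
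\item If $(\Sym W,\partial)$ is the minimal model of $A$, then for all $g,m,n$ there is an isomorphism of graded $\bS_m\times\bS_n$-modules
\[
H\bigl(\cB^g(\Theta_A(\cP))\bigr)(m,n)\simeq\cK^g(W)(m,n).
\]
It preserves weights if $A$ is weight graded.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Number the factors from $W$. This identifies the part of length $k$ in arity $(m,n)$ with the connected genus $g$ summand of
\[
\Bigl(\bigoplus_{s_1,\dots,s_k\in\bN^2\setminus\{0\}}C([k];[m],[n])\otimes W(s_1)\otimes\dots\otimes W(s_k)\Bigr)_{\bS_k}.
\]
Here $W(s)$ is the part of bidegree $s$, and the atom $v\in[k]$ has $(a_v,b_v)=s_v$ and no hidden legs. By Proposition~\ref{prp::pure}, the homology is supported on graphs with $k$ vertices, that is, in excess zero. There are no boundaries of excess zero.

(b) Fix $g,m,n$. The bidegrees of the vertices of any graph add up to $(m+g-1,n+g-1)$, so all the complexes below are finite-dimensional. The filtration by the number of vertices shows that
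\[
\bigl(\cB^g(\Theta_{\Sym W}(\cP)),\ D=d+\partial\bigr)\longrightarrow\cB^g(\Theta_A(\cP))
\]
is a quasi-isomorphism. The differential $d$ preserves the length, while $\partial$ strictly increases it, by minimality. By (a), the first page of the spectral sequence of the length filtration is $\cK^g(W)$. To prove that the sequence degenerates, we extend each $x\in\cK^g(W)$ of length $k$ to a $D$-cycle by adding terms of greater length.

Suppose that $x'$ is obtained from $x$ by adding such terms, and that all terms of $Dx'$ have length at least $j>k$. Initially we take $x'=x$ and $j=k+1$. Let $y$ be the component of $Dx'$ of length $j$. Then $dy=0$, since $D^2=0$. Both $d$ and $\partial$ strictly increase the excess: $d$ removes a vertex, and $\partial$ adds factors. So all terms of $y$ have positive excess, and (a) gives $y=dz$ with $z$ of length $j$. All terms of $D(x'-z)$ have length greater than $j$. After finitely many steps we obtain a cycle.

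Hence the homology has a filtration with associated graded space $\cK^g(W)$. In characteristic zero it splits equivariantly.
\end{proof}

\subsection{The Koszul criterion}

\begin{corollary}\label{cor::weighted}
Let $\cP$ have Koszul spine algebra and let $\cP(n)\neq0$ for all $n\geq3$. Let $A$ be a bigraded algebra with a weight grading, and give $\Theta_A(\cP)$ the induced weights. For these weights, the Koszul properties of $A$, of $\Theta_A(\cP)$ and of $\Theta_A(\cP)^\circ$ are equivalent. Moreover, $A$ is quadratic if and only if $\Theta_A(\cP)$ is.
\end{corollary}
\begin{proof}
If $A$ is Koszul, then a vertex decorated by $\cP\otimes W_h$ has degree and weight $h+1$. So degree and weight agree on every $\cK^g(W)$, and $\Theta_A(\cP)^\circ$ is Koszul by Theorem~\ref{thm::homology}. If the properad is Koszul, then so is the dioperad, because $\cB^0$ is a summand of $\cB$.

Every corolla is a $d$-cycle. Hence $\cK^0(W)$ contains $\cP(|s|+2)\otimes W_h(s)$ in degree $h+1$. If the dioperad is Koszul, it follows that $W_h$ has weight $h+1$, so $A$ is Koszul.

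The same argument in degrees $1$ and $2$ involves only $W_0$ and $W_1$, which are the minimal generators and relations of $A$. This proves the last claim.
\end{proof}

\begin{theorem}\label{thm::toric}
Let $\cP$ have Koszul spine algebra and let $\cP(n)\neq0$ for all $n\geq3$. For a positive rule $\fc$, the Koszul properties of $\Bbbk[S_\fc]$, of $\Theta_\fc(\cP)$ and of $\Theta_\fc(\cP)^\circ$ are equivalent.
\end{theorem}
\begin{proof}
Take a weight grading for which $\cD=\Theta_\fc(\cP)$ is generated in weight one. By Corollary~\ref{cor::weighted}, it suffices to show that it is induced from $\Bbbk[S_\fc]$.

For $s\in S_\fc$, let $\cD_s$ be the component of arity $s+(1,1)$. If $s$ is indecomposable, then $\cD_s$ contains no composite operations, so it has weight one. In general, write $s=s_1+\dots+s_p$ with indecomposable $s_j$. After numbering the legs, composition along a directed path $\cD_{s_1}\otimes\dots\otimes\cD_{s_p}\to\cD_s$ becomes the product
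\[
R_{|s_1|}\otimes\dots\otimes R_{|s_p|}\longrightarrow R_{|s|}.
\]
This map is onto, because $R$ is generated by $R_1$. Thus $\cD_s$ is concentrated in weight $p$. Since $\cD_s\neq0$, the number $p$ depends only on $s$, and it defines the required grading of $S_\fc$.
\end{proof}

\begin{remark}
Binary generators can be replaced by generators of any single arity. Suppose that $R_r\neq0$ exactly when $f$ divides $r$, and that $R$ is Koszul for the grading by $r/f$. Then $\Theta_\fc(\cP)$ depends only on the monoid $\{s\in S_\fc\colon f\text{ divides }|s|\}$, and Theorem~\ref{thm::toric} holds with this monoid in place of $S_\fc$. Indeed, all atoms that occur in the proof have $a_v+b_v+|H_v|$ divisible by $f$, and in Lemma~\ref{lem::path} one takes $E=R_f$.
\end{remark}

\subsection{The range of the caterpillar theorem}
To test a rule we use the operads $\cO_B$ of Example~\ref{ex::OB} for the algebras
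\begin{equation}\label{eq::test}
\begin{aligned}
B'_f&=\Bbbk[y], &&\deg y=f;\\
B''_f&=\Bbbk[x,y,z]/(xz-y^2), &&\deg x=1,\ \deg y=f,\ \deg z=2f-1 .
\end{aligned}
\end{equation}
The next lemma is a variant of a computation in~\cite{DK1}.

\begin{lemma}\label{lem::test}
For each algebra $B$ in~\eqref{eq::test}, the operad $\cO_B$ has a quadratic Gr\"obner basis with caterpillar normal forms.
\end{lemma}
\begin{proof}
We treat $B''_f$; for $B'_f$ omit $x$ and $z$. Use the path-lexicographic order with $y<x<z$. The value of a shuffle monomial in $\cO_B$ is the product of its vertex labels. Among the two-vertex monomials with a given value, the least one has the least possible label at the root, and has the second vertex at the last input. All the others are leading terms of quadratic relations.

Read from the root, the least monomials are $yy$, $yx$, $yz$, $xx$ and $zz$. So the monomials not divisible by these leading terms are the right combs $y^jx^i$ and $y^jz^i$. Their values form a basis of $B$. Hence the quadratic relations are a Gr\"obner basis.
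\end{proof}

\begin{theorem}\label{thm::range}
For a positive rule $\fc\neq\{(1,1)\}$ the following are equivalent:
\begin{enumerate}[label=(\arabic*),itemsep=0pt,topsep=0pt]
\item $\Theta_\fc(\cP)$ is Koszul for every cyclic operad $\cP$ that has a quadratic Gr\"obner basis with caterpillar normal forms;
\item $\fc$ is $\bZ_{>0}\times\bZ_{>0}$, $\bZ_{>0}\times\{1\}$ or $\{1\}\times\bZ_{>0}$.
\end{enumerate}
\end{theorem}
\begin{proof}
For $\bZ_{>0}\times\bZ_{>0}$, statement (1) is the theorem of~\cite[\S3.2]{Kh2}. For the other two rules, $\Theta_\fc(\cP)$ is the underlying operad of $\cP$ or its opposite, and operads with a quadratic Gr\"obner basis are Koszul~\cite{Ho,DK1}.

Assume (1) and put $S=S_\fc$. We have $\Theta_\fc(\cO_B)=\Theta_A(\Com)$ with $A=\bigoplus_{s\in S}B_{|s|}$. A weight grading on this dioperad is the same thing as a weight grading on $A$. By Lemma~\ref{lem::test} and Corollary~\ref{cor::weighted}, $A$ is therefore Koszul for every $B$ in~\eqref{eq::test}.

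\textbf{First}, take $B=B'_1$. Then $A=\Bbbk[S]$, so $S$ is homogeneous. Its indecomposable elements lie on an affine line that misses the origin. Call one of them \emph{extreme} if all the others lie on one side of it.

\textbf{Second}, we show that $|s|=1$ for every extreme element $s$. Suppose that $f=|s|\geq2$, and take $B=B''_f$. A sum of two elements of $S$ belongs to $\bN s$ only if both do. So the bar complexes of $A$ and of $A'=\bigoplus_jA_{js}$ agree in the bidegrees $js$, and $A'$ is Koszul. We have
\[
A'=\bigoplus_jB_{jf}=\Bbbk[u,y,w]/(uw-y^{2f}),\qquad u=x^f,\quad w=z^f .
\]
A Koszul algebra is generated in weight one, so it is isomorphic to its associated graded algebra for the powers of the augmentation ideal. But $A'$ is a domain, while its associated graded algebra $\Bbbk[u,y,w]/(uw)$ is not. This contradiction shows that $s$ is $(1,0)$ or $(0,1)$. If $S$ is finitely generated, it follows that $S$ is $\bN^2$, $\bN\times\{0\}$ or $\{0\}\times\bN$, as required.

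\textbf{Third}, suppose that there are infinitely many indecomposable elements. They lie on a half-line contained in the nonnegative quadrant. List them along it as $s_0,s_1,\dots$, so that $|s_0|=1$ and $f=|s_1|\geq2$. For $B=B'_f$ we get $A=\Bbbk[S']$, where $S'=\{s\in S\colon f\text{ divides }|s|\}$. Hence $S'$ is homogeneous. The elements $fs_0$ and $s_1$ are linearly independent and indecomposable in $S'$, so the weight on $S'$ is $|s|/f$. Thus $S'$ is generated by its finitely many elements with $|s|=f$. These lie in the cone spanned by $s_0$ and $s_j$ for some $j$. The element $fs_{j+1}\in S'$ is outside this cone, a contradiction.
\end{proof}

\section{Examples}\label{sec::examples}

\subsection{Monomial curves}
Fix $f\geq1$ and $L\subset\{0,\dots,f\}$. Let $\fc_L$ be generated by the arities $(i+1,f-i+1)$ with $i\in L$. Its toric ring is the coordinate ring of the projective monomial curve $t_i=x^iy^{f-i}$, $i\in L$. The dioperad $\Theta_{\fc_L}(\Com)$ is the subdioperad of the Frobenius dioperad generated by these arities. Theorems~\ref{thm::homology} and~\ref{thm::toric} give the following.

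\begin{itemize}[itemsep=2pt]
\item If $L$ is an arithmetic progression with at least two terms, the curve is a rational normal curve. The dioperad and the properad are Koszul.
\item For $L=\{0,1,2,4\}$ the curve is the complete intersection $t_0t_2=t_1^2$, $t_0t_4=t_2^2$. Again both are Koszul.
\item For $f=3$ and $L=\{0,1,3\}$ the curve is the cubic $t_1^3=t_0^2t_3$. Besides its quadratic relations, the dioperad needs exactly one more relation, which is cubic and has arity $(4,7)$.
\item Roos and Sturmfels~\cite{RS} found a monomial curve in $\mathbb{P}^8$ whose ideal is generated by quadrics and whose Poincar\'e series is irrational. Its ring is therefore not Koszul. By Corollary~\ref{cor::weighted} and Theorem~\ref{thm::toric}, the Frobenius dioperad has a subdioperad on nine generators that is quadratic but not Koszul.
\end{itemize}

For an infinitely generated example, take $\fc=\{(1,1)\}\cup\{(m,n)\colon m\geq2,\ n\geq1\}$. Its ring is generated by $t_b=xy^b$, $b\geq0$, and has the quadratic Gr\"obner basis $t_bt_{b'}\to t_0t_{b+b'}$, $b\geq1$. So $\Theta_\fc(\cP)$ and $\Theta_\fc(\cP)^\circ$ are Koszul for every $\cP$ as in Theorem~\ref{thm::toric}.

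\subsection{The associative operad}
The operad $\Ass$ is binary and has a quadratic Gr\"obner basis with caterpillar normal forms~\cite[\S3.2]{Kh2}. It does not satisfy the conclusion of Theorem~\ref{thm::toric}, even for a rule whose toric ring is $\Bbbk[t]$.

\begin{proposition}
For $\fc=\{(3n+1,3n+1)\colon n\geq0\}$, the dioperad $\Theta_\fc(\Ass)$ is not quadratic.
\end{proposition}
\begin{proof}
A basis of $\Ass(X)$ is given by the cyclic orders on $X$, and $\cB^0$ splits according to the cyclic order of the legs. Call seven consecutive legs an \emph{ear} if three or four of them are inputs. The ears are exactly the sets of legs that can be split off as a vertex of arity $(4,4)$, and the direction of the new edge is determined by the ear.

Suppose that the dioperad is generated in weight one. Then arity $(4,4)$ has weight one. In arity $(7,7)$, moving a window of seven legs halfway around the circle changes its number of inputs from $j$ to $7-j$, by steps of at most one. So an ear always exists, and arity $(7,7)$ has weight two.

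In arity $(10,10)$, label the legs cyclically by $\bZ/20$, with inputs $0,\dots,4$ and $10,\dots,14$. There are eight ears, and they fall into two groups:
\[
[1,7],\ [2,8],\ [11,17],\ [12,18]\qquad\text{and}\qquad[6,12],\ [7,13],\ [16,2],\ [17,3].
\]
Trees with two vertices correspond to ears and have weight three. Trees with three vertices correspond to pairs of disjoint ears. Every ear of the first group meets every ear of the second. So every boundary of degree two is a sum of two cycles, each supported on one group. The boundaries thus span a space of dimension at most $3+3$, while the cycles span a space of dimension $7$. Hence $H_2(\cB^0)$ is nonzero in weight three.
\end{proof}

\begin{remark}
There is also an obstruction from growth. Suppose that for all $p,q\geq1$, and for the rule $\fc$ generated by $(p+1,1)$ and $(1,q+1)$, the dioperad $\Theta_\fc(\cP)$ is generated in these two arities. There are $1+(p+1)(q+1)\leq5pq$ two-vertex trees of arity $(p+1,q+1)$, so
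\[
\dim R_{p+q}\leq5pq\dim R_p\dim R_q .
\]
For $|p-q|\leq1$ we have $(p+q)^2\leq\frac92pq$, so the numbers $u_n=23n^2\dim R_n$ satisfy $u_{p+q}\leq u_pu_q$. Hence $u_n\leq u_1^n$. The toric rings of these rules are polynomial. Thus no operad of factorial growth, such as $\Lie$, can satisfy the conclusion of Corollary~\ref{cor::weighted}.
\end{remark}

\subsection{A rule that is not positive}
Let $\fc=\{(m,n)\in\bN^2\colon m+n\geq2,\ m\equiv n \bmod 3\}$. The vectors $(m-1,n-1)$ generate the free commutative monoid on $(2,-1)$ and $(-1,2)$. So the toric ring is polynomial, and in particular Koszul.

\begin{proposition}
For this rule, the dioperad $\Theta_\fc(\Com)$ is not quadratic.
\end{proposition}
\begin{proof}
Suppose that it is generated in weight one. The arities $(3,0)$ and $(0,3)$ then have weight one, and their composite, of arity $(2,2)$, has weight two. Consider arity $(1,4)$. There is one corolla. There are six trees with two vertices, each obtained by attaching two of the outputs to a vertex of arity $(0,3)$; they have weight three. There are three trees with three vertices, one for each division of the outputs into two pairs. Hence $H_2(\cB^0)$ has dimension at least $6-1-3=2$ in weight three.
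\end{proof}

\end{document}
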